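\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\title{Maximal covering radii of lattice simplices with $k$ interior points.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it MSC-class}: 11H31; 52B20; 11B25}

\begin{document}

\begin{abstract}
We prove that a lattice $d$-simplex with $k\ge1$ interior lattice
points has covering radius at most $\frac{d-1}{2}+\frac1{k+1}$, the
sharp bound conjectured by Codenotti, Santos and Schymura. For
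$k\ge2$ we describe all simplices attaining it, and we disprove the
conjectured description of the equality case. For arbitrary lattice
polytopes we prove the bound up to finitely many possible exceptions
in each dimension.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction.}

Let $K$ be a convex body in $\R^d$. Its {\it covering radius}
$\mu(K)$ is the least $\lambda$ such that $\lambda K+\Z^d=\R^d$. The
body is {\it hollow} if its interior contains no lattice point. A
{\it lattice polytope} is a polytope with vertices in $\Z^d$. Two such
polytopes are {\it lattice-congruent} if an affine map preserving
$\Z^d$ takes one to the other.

If $K\subset\R^m$ and $K'\subset\R^n$ contain the origin, their {\it
direct sum} $K\oplus K'$ is the convex hull of $K\times\{0\}$ and
$\{0\}\times K'$. By $T_n$ we denote the simplex
$\conv(e_1,\dots,e_n,-e_1-\dots-e_n)$.

In this paper we find, for all $d\ge1$ and $k\ge1$, the largest
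covering radius of a lattice $d$-simplex with $k$ interior lattice
points (Theorem~\ref{main} in Section~\ref{formulation}).

\vspace{2mm}

Covering radii occur in the geometry of numbers and in integer
programming (see~\cite{Had}, \cite{KL}, \cite{GMS}). The following
problem is Conjecture~D of Codenotti, Santos and Schymura~\cite{CSS}.

\begin{problem}\label{conj}
Show that a lattice $d$-polytope $P$ with $k\ge1$ interior lattice
points satisfies
\begin{equation}\label{bound}
\mu(P)\le\frac{d-1}{2}+\frac1{k+1}.
\end{equation}
For $k\ge2$, show that equality holds exactly when $P$ is obtained by
direct sums and translations from the segment $[0,k+1]$ and simplices
$T_n$.
\end{problem}

The conjecture is proved in~\cite{CSS} for $d=2$, and for $k=1$,
$d=3$. The equality $\mu(T_n)=n/2$ is due to Gonz\'alez Merino and
Schymura~\cite{GMS}. Further estimates related to the case $k=1$ were
obtained by Krivoku\'ca~\cite{Kri}. We know of no earlier proof
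of~\eqref{bound} for simplices with $k\ge2$ in any dimension $d\ge3$.

Our subject is the case $k\ge2$; the case $k=1$ is only the first step
of the argument. We prove~\eqref{bound} for all simplices and describe
the extremal ones. They are governed by partitions of $\Z$ into
arithmetic progressions. As a result, the second assertion of
Problem~\ref{conj} is false for every $k\ge2$.

For polytopes other than simplices we do not reach the full
inequality. The reduction to simplices used in~\cite{CSS} for $k=1$
is not available, since a subsimplex may miss interior points. We
prove~\eqref{bound} for two classes of polytopes in all dimensions,
and for all but finitely many polytopes of any given dimension. What
remains open is the following.

\begin{problem}
Prove~\eqref{bound} for the polytopes not covered by
Theorems~\ref{main} and~\ref{polytopes}.
\end{problem}

One step of the proof resembles an argument in Karpenkov's classification of
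lattice-regular polytopes~\cite{Kar}, in whose list $T_n$ appears as
$\{3^{n-1}\}^L_{n+1}$. To restrict the lattice points of a polytope,
he joins one of them to its mirror image. The resulting lattice vector
is parallel to an edge. Moved into that edge, it produces a lattice
point that cannot be there (see the proofs of Propositions~3.1 and~4.1
and of Lemma~5.2 in~\cite{Kar}).

Our simplices have no symmetries, so we get the parallel vector by
counting. Either the $k$ interior points have $k$ different distances
to every facet, and then~\eqref{bound} follows by averaging, or two of
them differ by a vector parallel to a facet. We move this vector into
the corresponding facet of a largest hollow copy of the simplex, and
measure how much covering radius is lost.

We also use two standard tools. One is the description of a lattice
simplex by a finite group of barycentric coordinates (see, for
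instance,~\cite{DKNS}). The other is the second moment computation
that gives the mean length of a queue (see~\cite{Ken}).

The paper has the following plan. Section~\ref{known} collects known
facts, and Section~\ref{formulation} states the results. In
Section~\ref{hollow} we express the covering radius of a simplex as an
average over a finite set. Section~\ref{parallel} treats segments
parallel to a facet. We prove the bound for simplices in
Section~\ref{proof}, study equality in Section~\ref{extremal}, and
turn to arbitrary polytopes in Section~\ref{general}.

\section{Covering radii and exact covers.}\label{known}

\subsection{Covering radii.}
The covering radius does not change under translations, and it does
not increase when the body is enlarged. A subspace spanned by lattice
vectors is always taken with the induced lattice, and the quotient by
it with the projected lattice.

\vspace{2mm}

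{\bf Theorem A. (See~\cite[Introduction and Lemma~2.1]{CSS}.)} {\it
Let $K\subset\R^d$ be a convex body.

i$)$ The number $\mu(K)$ is the largest $\lambda$ such that $\lambda K$
has a hollow translate.

ii$)$ Let $L$ be a subspace spanned by lattice vectors, and let $\pi$ be
the projection along $L$. If a translate of a convex body $Q\subset L$
of dimension $\dim L$ lies in $K$, then
$\mu(K)\le\mu(Q)+\mu(\pi K)$.}

\vspace{2mm}

{\bf Theorem B. (Lagarias and Ziegler~\cite{LZ}.)} {\it Up to
lattice-congruence there are finitely many lattice $d$-polytopes whose
volume does not exceed a given number.}

\subsection{Exact covers.}
An {\it exact cover} is a partition of $\Z$ into finitely many residue
classes $a_i \bmod n_i$. Its moduli satisfy $\sum 1/n_i=1$.

One gets exact covers by starting with $\Z$ and repeatedly splitting a
class into classes of equal moduli. It is known that there are others
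(see~\cite{Kor}). We use the following example from the literature on
such covers; it is checked directly modulo $30$:
\begin{equation}\label{cover}
\begin{array}{ll}
2,\,4 \bmod 6;\qquad & 1,\,3,\,7,\,9 \bmod 10;\\
0 \bmod 15; & 5,\,6,\,12,\,18,\,24,\,25 \bmod 30.
\end{array}
\end{equation}

\section{Definitions and formulation of the results.}\label{formulation}

For a lattice $d$-polytope $P$ put
$$
\eps(P)=\mu(P)-\frac{d-1}{2}.
$$
Then~\eqref{bound} reads $\eps(P)\le 1/(k+1)$. If equality holds, we
call $P$ {\it extremal}.

\subsection{The barycentric lattice of a simplex.}
Let $S$ be a lattice simplex with vertices $v_0,\dots,v_d$. We
identify a point with its vector of barycentric coordinates in
$\R^{d+1}$. The {\it level} of $y\in\R^{d+1}$ is
$|y|=y_0+\dots+y_d$. We call $y$ {\it positive} if all $y_i>0$.

The lattice points generate a lattice $\Lambda\supset\Z^{d+1}$. Its
elements of level $1$ are the lattice points. Its elements of level
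$0$ are the lattice vectors; they form a sublattice $\Lambda_0$.

The $i$-th coordinates of the elements of $\Lambda$ form a group
$\frac1{h_i}\Z$. The {\it height} $h_i$ is the lattice distance from
$v_i$ to the opposite facet, which we call the $i$-th facet. An
interior lattice point $b$ has lattice distance $q_i(b)=h_ib_i\ge1$
from this facet. Put
$$
\sigma(S)=\sum_{i=0}^d\frac1{h_i},\qquad
\Gamma=\Lambda/\Z^{d+1},\qquad
\Gamma_i=\{\gamma\in\Gamma\mid \gamma_i\in\Z\}.
$$

\subsection{Notation for particular simplices.}\label{models}
Take two exact covers $\mathcal A=(a_i \bmod n_i)_{i\in A}$ and
$\mathcal B=(a_i \bmod n_i)_{i\in B}$, where $\{0,\dots,d\}$ is the
disjoint union of $A$ and $B$. Define $\alpha,\delta\in\R^{d+1}$ by
$$
\alpha_i=\frac1{n_i},\quad \delta_i=\frac1{(k+1)n_i}\quad (i\in A);
\qquad
\alpha_i=0,\quad \delta_i=\frac{-1}{(k+1)n_i}\quad (i\in B).
$$
Then $|\alpha|=1$ and $|\delta|=0$. By $S_k(\mathcal A,\mathcal B)$ we
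denote the simplex with barycentric lattice
$\Z^{d+1}+\Z\alpha+\Z\delta$. Its heights are $(k+1)n_i$.

\subsection{Theorems on simplices and polytopes.}

\begin{theorem}\label{main}
Every lattice $d$-simplex with $k\ge1$ interior lattice points
satisfies~\eqref{bound}.
\end{theorem}

\begin{theorem}\label{equality}
Let $k\ge2$.

i$)$ A lattice $d$-simplex with $k$ interior lattice points is
extremal if and only if, for some partition $\{0,\dots,d\}=A\sqcup B$,
the following two conditions hold.
\begin{itemize}
\item[(a)] The interior lattice points can be numbered
$b^1,\dots,b^k$ so that $q_i(b^j)=j$ for $i\in A$ and
$q_i(b^j)=k+1-j$ for $i\in B$.
\item[(b)] There are cosets $C_i$ of the subgroups $\Gamma_i$ in
$\Gamma$ whose indicator functions satisfy
$\sum_{i\in A}1_{C_i}=\sum_{i\in B}1_{C_i}$.
\end{itemize}

ii$)$ Each simplex $S_k(\mathcal A,\mathcal B)$ has exactly $k$
interior lattice points and is extremal. Every extremal simplex with
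$k$ interior lattice points has the same heights as one of these.
\end{theorem}

Exact covers exist with any number of classes, so the bound is
attained in every dimension.

\begin{corollary}\label{counter}
For each $k\ge2$ there is an extremal $13$-dimensional simplex with $k$
interior lattice points that cannot be obtained by direct sums and
translations from $[0,k+1]$ and simplices $T_n$.
\end{corollary}

\begin{theorem}\label{polytopes}
A lattice $d$-polytope $P$ with $k\ge1$ interior lattice points
satisfies~\eqref{bound} in each of the following cases:

i$)$ no segment joining two interior lattice points is parallel to a
facet;

ii$)$ $k\ge3$ and the interior lattice points are collinear;

iii$)$ $P$ is not lattice-congruent to a member of a certain finite
list, which depends on $d$ but not on $k$.
\end{theorem}

\section{Hollow translates of a simplex.}\label{hollow}

Fix a lattice $d$-simplex $S$ and write $\mu$, $\eps$, $\sigma$ for its
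invariants. The set of $t\in\R^{d+1}$ with nonnegative coordinates and
level $\lambda$ is a copy of $\lambda S$. So Theorem~A(i) takes the
following form.

\vspace{1mm}

$(*)$ {\it The number $\mu$ is the largest level of a point $x$ such
that $x+\Lambda_0$ contains no positive point.}

\vspace{1mm}

Denote by $\langle y\rangle$ the point of $(0,1]^{d+1}$ congruent to
$y$ modulo $\Z^{d+1}$. Call $x$ {\it aligned} if $h_ix_i\in\Z$ for all
$i$, and put
$$
X(x)=(x+\Lambda)\cap(0,1]^{d+1}.
$$
The group $\Lambda$ acts on this finite set by
$t\mapsto\langle t+\gamma\rangle$, and the induced action of $\Gamma$
is simply transitive.

Suppose that the $i$-th coordinates of a subgroup of $\Lambda$ form the
group $\frac1h\Z$. Then on each orbit of this subgroup $t_i$ takes $h$
values, spaced by $1/h$, equally often. In particular, for aligned $x$
the coordinate $t_i$ is equidistributed on
$\{1/h_i,2/h_i,\dots,1\}$. Writing $\E$ for the average over $X(x)$, we
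get
\begin{equation}\label{meanlevel}
\E|t|=\frac{d+1+\sigma}{2}.
\end{equation}

\begin{proposition}\label{formula}
There is an aligned point $x$ such that $N(t)=|t|-\mu-1$ is a
nonnegative integer for all $t\in X(x)$. Moreover,
\begin{equation}\label{epsN}
\eps=\frac\sigma2-\E N .
\end{equation}
In particular, $\eps(S)\le\sigma(S)/2$ for every lattice simplex.
\end{proposition}

\begin{proof}
Take $x$ of level $\mu$ as in $(*)$, and put
$x_i'=\lceil h_ix_i\rceil/h_i$. For $\gamma\in\Lambda$ the point
$x'+\gamma$ is positive exactly when $x+\gamma$ is. Hence $|x'|\le\mu$
by $(*)$, and so $x'=x$.

The levels of the points of $x+\Lambda$ lie in $\mu+\Z$. None of its
positive points has level at most $\mu$: otherwise, adding unit
vectors, we would get a positive point of $x+\Lambda_0$. Thus $N\ge0$.
Formula~\eqref{epsN} follows from~\eqref{meanlevel}.
\end{proof}

We keep this point $x$ and write $X=X(x)$. Put
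$$
X_i=\{t\in X\mid t_i=1\},\qquad e(t)=\#\{i\mid t_i=1\}.
$$
Let $c_i$ be the average of $N+1-e$ over $X_i$. For an interior lattice
point $b$ put
$$
W_b(t)=\#\{i\mid t_i+b_i>1\}.
$$
Since $0<b_i<1$ and $|b|=1$, we have
\begin{equation}\label{step}
N(\langle t+b\rangle)=N(t)+1-W_b(t),
\qquad\hbox{and so}\qquad e\le W_b\le N+1 .
\end{equation}

\begin{proposition}\label{cost}
If $S$ has an interior lattice point, then all $c_i$ are nonnegative,
and
$$
\eps\le\sum_{i=0}^d\frac1{h_i}\Big(\frac12-c_i\Big).
$$
\end{proposition}

\begin{proof}
The first claim follows from~\eqref{step}. Let $W=W_b$ for some
interior lattice point $b$. The map $t\mapsto\langle t+b\rangle$
permutes $X$, so the functions $N$ and $N+1-W$ have the same
distribution. Comparing their means gives $\E W=1$. Comparing the means
of their squares then gives
$$
\E N=\E\Big(NW-\frac{W(W-1)}2\Big)=\E\sum_{p=0}^{W-1}(N-p).
$$
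By~\eqref{step} all terms of the last sum are nonnegative, and there
are at least $e$ of them. Each of the first $e$ terms is at least
$N+1-e$. The set $X_i$ makes up the fraction $1/h_i$ of $X$, so
$$
\E N\ge\E\big(e\,(N+1-e)\big)=\sum_{i=0}^d\frac{c_i}{h_i}.
$$
It remains to apply~\eqref{epsN}.
\end{proof}

\section{Segments parallel to a facet.}\label{parallel}

Call an index $i$ {\it repeating} if two distinct interior lattice
points have the same $i$-th coordinate. In other words, the segment
joining them is parallel to the $i$-th facet. In this section we show
that $c_i$ is large for such an index.

Let $F$ be a set of at least two indices, and let $S_F$ be the face
spanned by the corresponding vertices. The lattice vectors parallel to
$S_F$ form the group
$$
\Lambda_F=\{\gamma\in\Lambda_0\mid\gamma_l=0\hbox{ for }l\notin F\}.
$$
For $l\in F$ their $l$-th coordinates form the group $\frac1{g_l}\Z$,
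where the numbers $g_l$ are the heights of the lattice simplex $S_F$.

\begin{lemma}\label{move}
Let $i\notin F$. Let $T$ be a set of $m\ge1$ interior lattice points of
$S$ that are congruent modulo $\Lambda_F$. Suppose that for each
$l\in F$ their $l$-th coordinates are pairwise distinct. Then
$$
c_i\ge(m-1)\,\frac{\sigma(S_F)}2 .
$$
\end{lemma}

\begin{proof}
Put $p_l=\min_{b\in T}b_l>0$, and take $b\in T$. By~\eqref{step},
$$
N(t)+1-e(t)\ge W_b(t)-e(t)\ge
\#\{l\in F\mid 1-b_l<t_l\le1-p_l\}.
$$
Since $i\notin F$, the set $X_i$ is a union of orbits of $\Lambda_F$.
The length $b_l-p_l$ of the interval $(1-b_l,1-p_l]$ is a multiple of
$1/g_l$. Hence on each orbit the fraction of points with $t_l$ in this
interval is exactly $b_l-p_l$. Therefore
$$
c_i\ge\sum_{l\in F}(b_l-p_l).
$$
As $b$ runs through $T$, the numbers $g_l(b_l-p_l)$ are $m$ distinct
nonnegative integers. Their mean is at least $(m-1)/2$. Averaging the
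last inequality over $b\in T$, we obtain the lemma.
\end{proof}

\begin{proposition}\label{repeat}
Assume that Theorem~\ref{main} holds in dimensions less than $d$. Let
$S$ have $k$ interior lattice points, and let $\eps\ge1/(k+1)$. Then
for every repeating index $i$ we have
$$
\frac12-c_i<\frac1{k+1}.
$$
\end{proposition}

\begin{proof}
{\it The choice of a face.} Consider all nonzero differences of
interior lattice points with vanishing $i$-th coordinate. Choose one
whose support $F$ is minimal by inclusion. Then $i\notin F$, and $F$
has at least two elements.

Split the interior lattice points into congruence classes modulo
$\Lambda_F$. Let $n$ be the number of classes and $m$ the size of the
largest one. Then
$$
m\ge2,\qquad k\le mn .
$$
By the minimality of $F$, two distinct points of one class differ in
every coordinate $l\in F$. So Lemma~\ref{move} applies to the largest
class.

\vspace{1mm}

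{\it The projection along the face.} Put $r=\dim S_F$, so that
$1\le r<d$. The projection of $S$ along $S_F$ is a lattice simplex
$S'$ of dimension $d-r$. The $n$ classes project to $n$ distinct
interior lattice points of $S'$. By assumption,
$$
\mu(S')\le\frac{d-r-1}2+\frac1{n+1}.
$$
Proposition~\ref{formula} gives $\mu(S_F)\le(r-1+\sigma(S_F))/2$.
By Theorem~A(ii) we get
$$
\frac1{k+1}\le\eps\le\frac{\sigma(S_F)}2+\frac1{n+1}-\frac12 .
$$

\vspace{1mm}

{\it The estimate.} Now Lemma~\ref{move} yields
$$
c_i\ge(m-1)\Big(\frac12-\frac1{n+1}+\frac1{k+1}\Big)
\ge\frac12-\frac1{n+1}+\frac{m-1}{k+1}.
$$
Since $m(n+1)\ge k+2$, we have $m/(k+1)>1/(n+1)$. Hence
$c_i>1/2-1/(k+1)$.
\end{proof}

\section{Proof of Theorem~\ref{main}.}\label{proof}

We argue by induction on $d$. Let $S$ have $k\ge1$ interior lattice
points, and suppose that $\eps\ge1/(k+1)$. Denote by $\bar q_i$ the
mean of $q_i(b)$ over the interior lattice points $b$. All these points
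have level $1$, so
$$
\sum_{i=0}^d\frac{\bar q_i}{h_i}=1 .
$$

{\it Case 1.} The index $i$ is not repeating. (For $d=1$ this is the
only case.) Then the numbers $q_i(b)$ are $k$ distinct positive
integers, so $\bar q_i\ge(k+1)/2$. Therefore
$$
\frac12-c_i\le\frac12\le\frac{\bar q_i}{k+1}.
$$

{\it Case 2.} The index $i$ is repeating. By Proposition~\ref{repeat},
$$
\frac12-c_i<\frac1{k+1}\le\frac{\bar q_i}{k+1}.
$$

{\it Conclusion of the proof.} By Proposition~\ref{cost},
$$
\eps\le\sum_{i=0}^d\frac1{h_i}\cdot\frac{\bar q_i}{k+1}=\frac1{k+1}.
$$
This proves Theorem~\ref{main}. \qed

\vspace{2mm}

For an extremal simplex all these inequalities are equalities. So
Case~2 does not occur, and $\bar q_i=(k+1)/2$ for all $i$. It follows
that $\sigma=2/(k+1)$, and then $\E N=0$ by~\eqref{epsN}. We record
this as follows.

\begin{corollary}\label{rigid}
Let $S$ be extremal. Then $N$ vanishes on $X$, and for every $i$ the
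function $q_i$ takes each of the values $1,\dots,k$ once on the
interior lattice points.
\end{corollary}

\section{Extremal simplices.}\label{extremal}

In this section $k\ge2$.

\subsection{The interior points are collinear.}

\begin{proposition}\label{line}
Every extremal simplex satisfies condition {\rm(a)} of
Theorem~\ref{equality}.
\end{proposition}

\begin{proof}
Let $t\in X$, and let $b$ be an interior lattice point. By
Corollary~\ref{rigid}, the points $t$, $\langle t+b\rangle$, and
$\langle t-b\rangle$ have the same level. Hence
\begin{equation}\label{one}
\#\{i\mid t_i+b_i>1\}=1,\qquad \#\{i\mid t_i\le b_i\}=1 .
\end{equation}
Number the interior lattice points so that $q_0(b^j)=j$. Fix $l\ne0$
and put
$$
M=\max_{j\le j'}\big(q_l(b^{j'})-q_l(b^j)\big)\ge0 .
$$

Let $t\in X_0$. In the first count of~\eqref{one} the index is always
$0$. Thus $t_l+b_l\le1$ for every interior lattice point $b$, that is,
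$h_lt_l\le h_l-k$. Next apply the second count to the point
$\langle t+b^j\rangle$ and to $b=b^{j'}$, where $j\le j'$. The index is
again $0$, so $t_l+b^j_l>b^{j'}_l$. We conclude that
$$
M+1\le h_lt_l\le h_l-k .
$$
So on $X_0$ the integer $h_lt_l$ avoids, modulo $h_l$, the $M+k$
consecutive integers $1-k,\dots,M$.

Consider a lattice vector
$\gamma=(b^{j+1}-b^j)-(b^{j'+1}-b^{j'})$, where $1\le j,j'<k$. It is
parallel to the $0$-th facet, so it preserves $X_0$. The number
$h_l\gamma_l$ is a difference of two integers from the segment
$[1-k,M]$, so its absolute value is less than $M+k$. If it were
nonzero, then every arithmetic progression with this difference would
meet the avoided integers. Hence $\gamma_l=0$.

This holds for every $l$, so $b^1,\dots,b^k$ is an arithmetic
progression. Each sequence $q_i(b^1),\dots,q_i(b^k)$ is then both an
arithmetic progression and a permutation of $1,\dots,k$. This is
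condition~(a).
\end{proof}

\subsection{The condition on cosets.}
Suppose that $\Lambda_0$ contains a vector $\delta$ with
$\delta_i=1/h_i$ for $i\in A$ and $\delta_i=-1/h_i$ for $i\in B$. Under
condition~(a) the vector $b^2-b^1$ has this form. For aligned $x$ and
$t\in X(x)$ we have
\begin{equation}\label{wrap}
|\langle t+\delta\rangle|-|t|=
\#\{i\in B\mid t_i=1/h_i\}-\#\{i\in A\mid t_i=1\}.
\end{equation}

\begin{lemma}\label{cosets}
For a simplex with such a vector $\delta$, condition {\rm(b)} of
Theorem~\ref{equality} holds if and only if $\eps=\sigma/2$.
\end{lemma}

\begin{proof}
Identify $\Gamma$ with $X(x)$ by $\gamma\mapsto\langle x+\gamma\rangle$.
The condition $t_i=1$ for $i\in A$, or $t_i=1/h_i$ for $i\in B$,
defines a coset $C_i$ of $\Gamma_i$. Any choice of cosets arises in
this way from a suitable aligned $x$. By~\eqref{wrap}, condition~(b)
means that for some aligned $x$ the level is constant on every orbit of
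$\delta$ in $X(x)$.

If $\eps=\sigma/2$, then $N$ vanishes by~\eqref{epsN}, so (b) holds.

Conversely, let (b) hold. On each orbit of $\delta$ every coordinate
$t_i$ is equidistributed on $\{1/h_i,\dots,1\}$. So the level equals
$(d+1+\sigma)/2$ on the whole of $X(x)$, and no positive point of
$x+\Lambda$ has a smaller level. Apply $(*)$ to a point of $x+\Lambda$
of level $(d-1+\sigma)/2$. We get $\eps\ge\sigma/2$, and the opposite
inequality is Proposition~\ref{formula}.
\end{proof}

\subsection{Proof of Theorem~\ref{equality}.}

{\it Statement $($i$)$.} Condition~(a) gives
$b^1_i+b^k_i=(k+1)/h_i$ for all $i$, and hence $\sigma=2/(k+1)$. The
statement now follows from Proposition~\ref{line} and
Lemma~\ref{cosets}.

\vspace{2mm}

{\it The simplices $S_k(\mathcal A,\mathcal B)$.} Here
$\sigma=2/(k+1)$, and the points $\alpha-j\delta$ with $j=1,\dots,k$
are interior. The elements of $\Gamma$ have the form
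$u\alpha+w\delta$ with $u,w\in\Z$. Define cosets $C_i$ by the
congruences
$$
(k+1)u+w\equiv(k+1)a_i\quad(i\in A),\qquad
w\equiv(k+1)a_i\quad(i\in B)
$$
modulo $h_i=(k+1)n_i$. Since $\mathcal A$ and $\mathcal B$ are exact
covers, each of the two families is a partition of the set given by
$w\equiv0 \bmod(k+1)$. By Lemma~\ref{cosets} we have $\eps=1/(k+1)$.
By Theorem~\ref{main} there are no further interior lattice points.

\vspace{2mm}

{\it The heights of an extremal simplex.} Let $S$ be extremal. Put
$\delta=b^2-b^1$, fix $t\in X$, and write
$t(w)=\langle t+w\delta\rangle$ for $w\in\Z$. Put
$$
R_i=\{w\mid t_i(w)=1\}\quad(i\in A),\qquad
R_i=\{w\mid t_i(w)=1/h_i\}\quad(i\in B).
$$
The set $R_i$ is a residue class modulo $h_i$. By~\eqref{wrap}, the
sums $\sum_{i\in A}1_{R_i}$ and $\sum_{i\in B}1_{R_i}$ are one and the
same function $U$.

Apply the first count of~\eqref{one} to $t(w)$ and $b^k$. An index
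$i\in A$ is counted when one of the numbers $w,\dots,w+k-1$ lies in
$R_i$; at most one does, since $h_i>k$. An index $i\in B$ is counted
when $w-1\in R_i$. Thus
$$
U(w-1)+U(w)+\dots+U(w+k-1)=1\qquad\hbox{for all }w .
$$
So $U$ is the indicator function of a residue class modulo $k+1$, and
each of the families $(R_i)_{i\in A}$ and $(R_i)_{i\in B}$ partitions
this class. Identifying the class with $\Z$, we get two exact covers
with moduli $h_i/(k+1)$. This completes the proof of
Theorem~\ref{equality}. \qed

\subsection{Proof of Corollary~\ref{counter}.}
Call $[0,k+1]$ and the simplices $T_n$ {\it blocks}. We claim that a
simplex obtained from blocks by direct sums and translations has a
face (possibly the whole simplex) that is lattice-congruent to a block.

Indeed, suppose that $K\oplus K'$ is a simplex. The nonzero vertices of
$K$ and of $K'$ are vertices of the sum. The origin is a vertex of the
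sum if it is a vertex of both summands. Counting vertices, we see that
$K$ and $K'$ are simplices and that the origin is a vertex of at least
one of them, say of $K'$. Then $K$ is a face of the sum, and the claim
follows by induction.

Let $\mathcal A$ be the cover~\eqref{cover}, which has $13$ classes,
and let $\mathcal B$ consist of the single class $\Z$. The simplex
$S=S_k(\mathcal A,\mathcal B)$ is extremal and has dimension $13$.
Since $\alpha\equiv(k+1)\delta$ modulo $\Z^{14}$, the group $\Gamma$ is
generated by $\delta$.

A lattice point of $S$ other than a vertex is therefore the vector of
fractional parts of $w\delta$, where $0<w<30(k+1)$. The six coordinates
with $n_i=30$ add up to $w/(5(k+1))$, so $w\le5(k+1)$. Then $w<h_i$ for
all $i\in A$, and the coordinates with $i\in A$ add up to $w/(k+1)$.
Hence $w\le k+1$. The values $w\le k$ give the interior points, and
$w=k+1$ gives $\alpha$.

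So only two faces of positive dimension have a lattice point in their
relative interior. The first is $S$, which has dimension $13$ and
$k\ge2$ such points. The second is the $12$-dimensional face $S_A$,
whose interior point $\alpha$ has unequal barycentric coordinates.
Neither of them is a block. \qed

\section{Arbitrary lattice polytopes.}\label{general}

\subsection{Polytopes without parallel segments.}
By $\Vol$ we denote the lattice volume, which equals $1$ for a
unimodular simplex of any dimension. The next statement extends the
inequality of Proposition~\ref{formula}. It is a lattice analogue of
Hadwiger's bound~\cite{Had} by surface area and volume.

\begin{proposition}\label{surface}
Every lattice polytope $P$ satisfies
$2\eps(P)\Vol P\le\sum_F\Vol F$, where the sum is over the facets.
\end{proposition}

\begin{proof}
Triangulate $P$ by lattice simplices, and call their facets {\it
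walls}. Let $C\subset\R^{d+1}$ be the cone over $P\times\{1\}$. For a
wall $G$ of a simplex $\Delta$, let $\varphi_{\Delta,G}$ be the
primitive integer linear form that vanishes on $G\times\{1\}$ and is
nonnegative on $\Delta\times\{1\}$.

Let $0<\lambda<\mu(P)$. The complement of $\lambda P+\Z^d$ is open and
nonempty. Choose $y$ in it so that no form $\varphi_{\Delta,G}$ takes
an integer value at $x=(y,\lambda)$. As in Proposition~\ref{formula},
every point of $x+\Z^{d+1}$ in $C$ has last coordinate at least
$\lambda+1$.

The half-open parallelepiped spanned by the vertices of
$\Delta\times\{1\}$ lies in $C$ and contains $\Vol\Delta$ points of
$x+\Z^{d+1}$. Write them in the basis of these vertices. Let
$h=\Vol\Delta/\Vol G$. The coefficient of the vertex opposite to $G$ is
equidistributed on the numbers $(\{\varphi_{\Delta,G}(x)\}+j)/h$ with
$0\le j<h$, where the braces denote the fractional part. The last
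coordinate of a point is the sum of its coefficients, so
$$
(\lambda+1)\Vol\Delta\le\frac{d+1}2\Vol\Delta+
\sum_G\Big(\{\varphi_{\Delta,G}(x)\}-\frac12\Big)\Vol G .
$$
Sum this over all $\Delta$. An inner wall occurs twice, with opposite
forms, and its two terms cancel. A boundary wall $G$ contributes at
most $\frac12\Vol G$. It remains to let $\lambda$ tend to $\mu(P)$.
\end{proof}

{\it Proof of Theorem~\ref{polytopes}$($i$)$.} For an interior lattice
point $b$ we have $\Vol P=\sum_Fq_F(b)\Vol F$, where $q_F(b)$ is the
lattice distance from $b$ to $F$. By assumption, for each $F$ these
distances are $k$ distinct positive integers. Averaging over $b$, we
get $\Vol P\ge\frac{k+1}2\sum_F\Vol F$. Now apply
Proposition~\ref{surface}. \qed

\vspace{2mm}

Every $q_F(b)$ is at least $1$, so the same formula shows that
\begin{equation}\label{half}
\eps(P)\le1/2\qquad\hbox{if $P$ is not hollow.}
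\end{equation}

\subsection{Collinear interior points.}
The estimate for the simplex $K$ in the next proof is a special case of
the inequality proposed in~\cite[Conjecture~C]{CSS}. We prove it
directly.

\begin{proposition}\label{chord}
Let a line contain exactly $m\ge2$ interior lattice points of a lattice
$d$-polytope $P$. Then $\eps(P)<1/2$. If $m\ge3$, then
$\eps(P)\le1/(m+1)$.
\end{proposition}

\begin{proof}
The chord of $P$ on this line extends beyond the two extreme interior
lattice points by lattice lengths $\eta$ and $\eta'$, where
$0<\eta\le\eta'\le1$. Place the origin at the first of these two
points. The ends of the chord are then $\eta u$ and $-u/w$, where $u$
is a primitive vector and $1/w=m-1+\eta'$.

Write $\eta u=\sum_{i=0}^r\beta_iv_i$ as a convex combination, with
positive coefficients, of affinely independent vertices of one facet.
The $v_i$ are linearly independent, and $\eta$ and the $\beta_i$ are
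rational. Let $L$ be the linear span of the $v_i$, and put
$$
K=\conv(v_0,\dots,v_r,-u/w)\subset P\cap L .
$$

Take $x=\sum x_iv_i\in L$. For every real $s$ we have
$x=\sum(x_i+\beta_is)v_i-\eta su$. Hence $x$ lies in a lattice
translate of $f(s)K$, where
$$
f(s)=\sum_{i=0}^r\{x_i+\beta_is\}+w\{\eta s\}.
$$
The function $f$ is periodic, with mean $(r+1+w)/2$. Between its jumps
it has slope $1+w\eta$. It drops by $1$ with frequency
$\sum\beta_i=1$, and by $w$ with frequency $\eta$; simultaneous drops
are treated one after another.

Put $g=f-\min f\ge0$. A drop by $a$ decreases $g^2$ by at least $a^2$.
Since $g^2$ is periodic, the mean $\bar g$ of $g$ satisfies
$2(1+w\eta)\bar g\ge1+w^2\eta$. Therefore
$$
\min f\le\frac{r+1+w}2-\frac{1+w^2\eta}{2(1+w\eta)}
=\frac r2+\frac{1+\eta}{2(m-1+\eta+\eta')} .
$$
As $x$ is arbitrary and $K$ contains the origin, this number bounds
$\mu(K)$.

The projection of $P$ along $L$ is a point or a non-hollow lattice
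polytope of dimension $d-r-1$. By~\eqref{half} its covering radius is
at most $(d-r-1)/2$. Theorem~A(ii) gives
$$
\eps(P)\le\frac{1+\eta}{2(m-1+2\eta)} .
$$
The right-hand side is less than $1/2$. It is at most $1/(m+1)$ exactly
when $\eta(m-3)\le m-3$, and this holds for $m\ge3$.
\end{proof}

Statement (ii) of Theorem~\ref{polytopes} follows.

\subsection{Conclusion of the proof of Theorem~\ref{polytopes}.}
It remains to prove (iii). The case $d=1$ is contained in
Theorem~\ref{main}, so let $d\ge2$.

Let $\vol$ be the Euclidean volume, and let $0<\ell<(\vol P)^{1/d}$.
The body $P/\ell$ has volume greater than $1$, so two of its points
differ by a nonzero lattice vector. Thus $P$ contains a segment of
rational direction and of lattice length at least $\ell$. Let $P'$ be
the projection of $P$ along this segment. By Theorem~A(ii),
\begin{equation}\label{long}
\eps(P)\le\frac1\ell+\eps(P')-\frac12 .
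\end{equation}

By~\eqref{half} and~\eqref{long}, a non-hollow lattice polytope with
$\eps(P)>1/3$ has volume at most $3^d$. By Theorem~B there are finitely
many such polytopes in each dimension. This settles the case $k=2$.
Together with Proposition~\ref{chord}, it also gives a number
$\theta>0$, depending only on $d$, such that $\eps\le1/2-\theta$ for
all lattice $(d-1)$-polytopes with at least two interior lattice
points.

Suppose now that the interior lattice points of $P$ are not collinear.
Then $P'$ has at least two interior lattice points, and~\eqref{long}
gives $\eps(P)\le1/\ell-\theta$. So $\eps(P)\le0$ whenever
$\vol P>\theta^{-d}$, and by Theorem~B only finitely many polytopes are
left. The remaining cases, $k=1$ and collinear points with $k\ge3$, are
covered by (i) and (ii). Theorem~\ref{polytopes} is proved. \qed

\begin{thebibliography}{99}
\bibitem{CSS}
G.~Codenotti, F.~Santos, M.~Schymura, {\it The covering radius and a
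discrete surface area for non-hollow simplices}, Discrete Comput.
Geom., v.~67(2022), pp.~65--111; arXiv:1903.02866.
\bibitem{DKNS}
J.~Doolittle, L.~Katth\"an, B.~Nill, F.~Santos, {\it Empty simplices of
large width}, arXiv:2103.14925.
\bibitem{GMS}
B.~Gonz\'alez Merino, M.~Schymura, {\it On densities of lattice
arrangements intersecting every $i$-dimensional affine subspace},
Discrete Comput. Geom., v.~58(2017), pp.~663--685.
\bibitem{Had}
H.~Hadwiger, {\it Volumen und Oberfl\"ache eines Eik\"orpers, der keine
Gitterpunkte \"uberdeckt}, Math. Z., v.~116(1970), pp.~191--196.
\bibitem{KL}
R.~Kannan, L.~Lov\'asz, {\it Covering minima and lattice-point-free
convex bodies}, Ann. of Math., v.~128(1988), pp.~577--602.
\bibitem{Kar}
O.~Karpenkov, {\it Classification of lattice-regular lattice convex
polytopes}, arXiv preprint (2006).
\bibitem{Ken}
D.~G.~Kendall, {\it Some problems in the theory of queues}, J. Roy.
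Statist. Soc. Ser.~B, v.~13(1951), pp.~151--185.
\bibitem{Kor}
I.~Korec, {\it Irreducible disjoint covering systems}, Acta Arith.,
v.~44(1984), pp.~389--395.
\bibitem{Kri}
K.~Krivoku\'ca, {\it Upper bounds on covering minima of convex bodies},
arXiv:2601.15173 (2026).
\bibitem{LZ}
J.~C.~Lagarias, G.~M.~Ziegler, {\it Bounds for lattice polytopes
containing a fixed number of interior points in a sublattice}, Canad.
J. Math., v.~43(1991), pp.~1022--1035.
\end{thebibliography}
\end{document}
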